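# Hölder continuity of the gradient for the parabolic normalized $p$-Laplacian by the maximum principle alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Attouchi and Parviainen that viscosity solutions of $u_t-\Delta_p^Nu=f$, with $1<p<\infty$ and $f$ bounded and continuous, are locally $C^{1+\alpha,(1+\alpha)/2}$. The only result we quote is the Crandall–Ishii theorem on sums. We use neither the Jin–Silvestre theorem for $f=0$, which is reproved as a special case, nor Krylov–Safonov theory. The main step is a Hopf boundary lemma for the local modulus of continuity of the solution.

## 1. Introduction

Let $1<p<\infty$, let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $\Omega_T=\Omega\times(0,T)$. We consider

$$
u_t-\operatorname{tr}\big(A(Du)D^2u\big)=f,\qquad A(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}. \tag{1}
$$

The second-order term is the normalized $p$-Laplacian $\Delta_p^Nu$.

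**Theorem** (Attouchi–Parviainen [AP, Theorem 1.1]). *There is $\alpha=\alpha(n,p)\in(0,1)$ with the following property. If $f\in L^\infty(\Omega_T)\cap C(\Omega_T)$, then every viscosity solution $u$ of (1) in $\Omega_T$ belongs to $C^{1+\alpha,(1+\alpha)/2}_{\rm loc}(\Omega_T)$. Moreover, for $\Omega'\Subset\Omega$, $\varepsilon>0$ and $Q'=\Omega'\times(\varepsilon,T-\varepsilon)$,*

$$
\|Du\|_{C^{\alpha,\alpha/2}(Q')}+\sup_{\substack{(x,t),(x,t')\in Q'\\ t\ne t'}}\frac{|u(x,t)-u(x,t')|}{|t-t'|^{(1+\alpha)/2}}
\le C\big(\|u\|_{L^\infty(\Omega_T)}+\|f\|_{L^\infty(\Omega_T)}\big),
$$

*where $C$ depends only on $n$, $p$, $\varepsilon$ and $d'=\operatorname{dist}(\Omega',\partial\Omega)$.*

### Previous proofs

The case $f=0$ is due to Jin and Silvestre [JS]. They regularize and differentiate the equation. They then use the Krylov–Safonov weak Harnack inequality, $W^{2,\delta}$ estimates, and Y. Wang's parabolic version of Savin's small perturbation theorem. A comparison principle and boundary estimates remove the regularization.

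The proof in [AP] takes that theorem as an input. It adds an Ishii–Lions estimate, Schauder theory, a second run of the Jin–Silvestre argument for $u-q\cdot x$ with $|q|$ large, and an improvement of flatness by compactness.

The later proofs in [A, AR] treat $u_t-|Du|^\gamma\Delta_p^Nu=f$. They also reduce by compactness to a homogeneous theorem, that of [IJS]. Perturbative arguments give better exponents, but only for $p$ near $2$ [AS, WZJ]. For $f=0$, Lee and Yun [LY] recently obtained a nearly optimal exponent, starting from the estimates of [JS]. To my knowledge, every existing proof for the full range of $p$ rests on the Jin–Silvestre argument.

### What is new

The statement is that of [AP], and we do not improve the exponent. The contribution is the proof, which consists of one doubling-of-variables computation, three explicit barriers and one iteration. It works directly with the viscosity solution. It uses no Harnack inequality or measure estimate, no regularization, no compactness of families of solutions, and no regularity theorem for any equation.

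The idea is as follows. Suppose that $w=u-q\cdot x$ is $1$-Lipschitz in $x$. Let $m(z,s,t)\ge0$ be the slack in the Lipschitz inequality over chords with midpoint $z$ and length $2s$. It vanishes at $s=0$. Up to a manageable error, it is a supersolution of a uniformly parabolic inequality in the $n+1$ space variables $(z,s)$. There are two cases.

* If $m$ is not small near $s=1$, a Hopf barrier gives $m\ge\delta s$. This says that $w$ is $(1-\delta)$-Lipschitz in a smaller cylinder.
* Otherwise some long chord, with direction $e$, has slope almost $1$. Then $w$ is pinched between two cones, so it is nearly affine, and $w-e\cdot x$ is $\frac12$-Lipschitz in a smaller cylinder.

In both cases the Lipschitz constant drops and the step can be repeated.

### Borrowed ideas

That the global modulus of continuity is a subsolution of a one-dimensional equation is due to Andrews and Clutterbuck [AC], following Kruzhkov, and to Li [L] for viscosity solutions. Here we keep the midpoint as a variable, which makes a local Hopf lemma possible. The computation in Lemma 1 is the Ishii–Lions method [IL], arranged as a reflection coupling (compare [PP]). Using that method to pass from flatness to a Lipschitz bound, as in Lemma 3, appears in [AR, GJS]. Lemma 5 is a standard barrier argument, as in [JS]. Pinching between cones is familiar from infinity-harmonic functions [CEG]. Proofs by a dichotomy are traditional for the $p$-Laplacian; the one in [JS] is formulated in measure.

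## 2. Conventions and the theorem on sums

Constants are *universal* if they depend only on $n$ and $p$. The eigenvalues of $A(\xi)$ lie between $\lambda=\min(1,p-1)$ and $\Lambda=\max(1,p-1)$. Cylinders are closed:

$$Q_r(x_0,t_0)=\overline B_r(x_0)\times[t_0-r^2,t_0],\qquad Q_r=Q_r(0,0).$$

As in [AP], a continuous function $u$ is a *viscosity solution* of (1) if

$$\varphi_t\le\operatorname{tr}(A(\xi)D^2\varphi)+f$$

at every local maximum of $u-\varphi$ with $\varphi\in C^2$, and the reverse inequality holds at every local minimum. Here $\xi=D\varphi$ if $D\varphi\neq0$. If $D\varphi=0$, the inequality is required for some unit vector $\xi$. A *solution in a compact set* means a viscosity solution in an open neighbourhood of it, and $\|f\|$ is the supremum of $|f|$ over that neighbourhood.

A function $w$ is *$L$-Lipschitz up to $\gamma$* in a cylinder if

$$|w(x,t)-w(y,t)|\le L|x-y|+\gamma$$

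there. It is *$L$-Lipschitz* if this holds with $\gamma=0$. Both notions concern the space variable only.

A pair $(q,L)\in\mathbb R^n\times(0,\infty)$ is **admissible** if $q=0$ or $|q|\ge2L$. In either case $|q+Le|\ge L$ for every unit vector $e$. So the sphere of radius $L$ about $q$ stays away from the singularity of $A$.

If $u$ is a solution, then so is

$$
\frac{u(x_0+rx,\;t_0+r^2t)}{Lr}, \tag{2}
$$

with source bounded by $r\|f\|/L$. This rescaling turns the pair $(q,L)$ into $(q/L,1)$ and preserves admissibility.

**The theorem on sums** [CIL, Theorem 8.3]. *Let $u$ be a solution and let $\Phi$ be smooth. Suppose $u(x,t)-u(y,t)-\Phi(x,y,t)$ has an interior local maximum at $(\bar x,\bar y,\bar t)$. At that point put $\xi_1=D_x\Phi$, $\xi_2=-D_y\Phi$ and $H=D^2_{(x,y)}\Phi$. Then for each $\varepsilon'>0$ there are $(b_1,\xi_1,X_1)\in\overline{\mathcal P}^{2,+}u(\bar x,\bar t)$ and $(b_2,\xi_2,X_2)\in\overline{\mathcal P}^{2,-}u(\bar y,\bar t)$ with*

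$$
b_1-b_2=\Phi_t,\qquad \begin{pmatrix}X_1&0\\0&-X_2\end{pmatrix}\le H+\varepsilon'H^2 .
$$

Here $\overline{\mathcal P}^{2,\pm}$ are the closed parabolic semijets. The one-sided bound on their time components required in [CIL] holds because $A$ and $f$ are bounded.

We use the following consequence. Suppose that $\xi_1,\xi_2\ne0$ and that

$$A(\xi_1)=\sum_jv_j\otimes v_j,\qquad A(\xi_2)=\sum_jv_j'\otimes v_j'$$

for finitely many vectors $v_j,v_j'$. Subtracting the two viscosity inequalities gives $\Phi_t\le\sum_j(X_1v_j\cdot v_j-X_2v_j'\cdot v_j')+2\|f\|$. Apply the matrix inequality to each vector $(v_j,v_j')\in\mathbb R^{2n}$ and let $\varepsilon'\to0$. This yields

$$
\Phi_t\le\sum_jH(v_j,v_j')\cdot(v_j,v_j')+2\|f\|. \tag{3}
$$

## 3. A comparison principle for the slack

Throughout, $w=u-q\cdot x-\text{const}$, where $u$ is a solution. The **slack** of $w$ is

$$
m(z,s,t)=s-\frac12\max_{|e|=1}\big[w(z+se,t)-w(z-se,t)\big].
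$$

It is defined when $s\geq 0$ and $\overline B_s(z)\times\{t\}$ lies in the domain of $u$. It is continuous and vanishes at $s=0$. The inequality $m(z,s,t)\ge(1-L)s-\gamma/2$ says exactly that $|w(x,t)-w(y,t)|\le L|x-y|+\gamma$ for all $x,y$ with midpoint $z$ and $|x-y|=2s$.

We write $\nabla=(D_z,\partial_s)$ for the gradient in $\mathbb R^{n+1}$.

**Lemma 1.** *There are universal $\nu\in(0,1)$ and $K>0$ with the following property. Let $(q,1)$ be admissible. Let $U\subset\{s>0,\ t<0\}$ be a bounded open set such that $m$ is defined on $\overline U$. Let $\psi$ be smooth on $\overline U$, with $|\nabla\psi|\le\frac14$ and with $\psi\le m$ on $\partial U\cap\{t<0\}$. Suppose that at each point of $U$ where $\psi>m$,*

$$
\psi_t-\operatorname{tr}(a\nabla^2\psi)+K\frac{|D_z\psi|^2}{s}+\|f\|\le0 \tag{4}
$$

*for all symmetric $(n+1)\times(n+1)$ matrices $a$ with $\nu I\le a\le\nu^{-1}I$. Then $\psi\le m$ on $\overline U$.*

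*Proof.* Suppose not. Then, for small $\kappa>0$, the function $\psi-m+\kappa/t$ has a positive maximum at a point $(\bar z,\bar s,\bar t)\in U$. In particular $\psi>m$ there. Let $e$ attain the maximum in the definition of $m$ at that point. Put

$$
\Phi(x,y,t)=2\Big[q\cdot h+|h|-\psi(z,|h|,t)-\frac\kappa t\Big],\qquad z=\frac{x+y}2,\quad h=\frac{x-y}2 .
$$

Then $u(x,t)-u(y,t)-\Phi\le2(\psi-m)(z,|h|,t)+2\kappa/t$, with equality at $(\bar z+\bar se,\bar z-\bar se,\bar t)$. So the left side has a local maximum at this point. There we have

$$
\Phi_t>-2\psi_t,\qquad \xi_1=q+e-\psi_se-D_z\psi,\qquad \xi_2=q+e-\psi_se+D_z\psi .
$$

Both $\xi_i$ lie in the ball $\overline B_{1/2}(q+e)$. By admissibility, this ball is contained in $\{|\xi|\ge\frac12\}$.

For $v,v'\in\mathbb R^n$ write $v^\pm=(v\pm v')/2$ and $V=(v^+,\,e\cdot v^-)\in\mathbb R^{n+1}$. Moving $(x,y)$ with velocity $(v,v')$ moves $(z,h)$ with velocity $(v^+,v^-)$. The chain rule therefore gives

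$$
\tfrac12H(v,v')\cdot(v,v')=-\nabla^2\psi\,V\cdot V+\frac{1-\psi_s}{\bar s}\big(|v^-|^2-(e\cdot v^-)^2\big). \tag{5}
$$

Let $\mu=\lambda/2$ and $\sigma(\xi)=(A(\xi)-\mu\,e\otimes e)^{1/2}$. The matrix under the root has eigenvalues in $[\mu,\Lambda]$, and the square root is Lipschitz on such matrices. Hence $\sigma$ is Lipschitz on $\overline B_{1/2}(q+e)$ with a universal constant. The symmetric matrices $S^\pm=(\sigma(\xi_1)\pm\sigma(\xi_2))/2$ thus satisfy

$$
S^+\ge\sqrt\mu\,I,\qquad\|S^\pm\|\le\sqrt\Lambda,\qquad\|S^-\|\le C|D_z\psi|, \tag{6}
$$

with $C$ universal. Let $e_1,\dots,e_n$ be the standard basis, and apply (3) with

$$
(v_0,v_0')=\sqrt\mu\,(e,-e),\qquad(v_j,v_j')=(\sigma(\xi_1)e_j,\ \sigma(\xi_2)e_j)\quad(1\le j\le n).
$$

For $j=0$ we have $V_0=(0,\sqrt\mu)$, and the last term of (5) vanishes. For $j\ge1$ we have $V_j=(S^+e_j,\ e\cdot S^-e_j)$, and the last term is at most $2\|S^-\|^2/\bar s$. Therefore, with a universal $K$,

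$$
-\psi_t<-\operatorname{tr}(a\nabla^2\psi)+K\frac{|D_z\psi|^2}{\bar s}+\|f\|,\qquad a=\sum_{j=0}^nV_j\otimes V_j .
$$

The quadratic form of $a$ at $(\zeta,l)\in\mathbb R^n\times\mathbb R$ is $\mu l^2+|S^+\zeta+lS^-e|^2$. It controls $l^2$, and then by (6) it controls $|\zeta|^2$. By (6) it is also at most a universal multiple of $|\zeta|^2+l^2$. So $\nu I\le a\le\nu^{-1}I$ for a universal $\nu$, and we have contradicted (4). ∎

## 4. Three barriers

The first barrier gives the Hopf lemma. It lives on a ball tangent to $\{s=0\}$. In that ball $|z|^2\le2s$, which is what we need to control the singular term in (4). Set

$$\beta=1+\frac{n+1}{2\nu^2},\qquad \tau_0=(8\nu\beta)^{-1/2}<\tfrac12 .$$

**Lemma 2** (Hopf lemma). *For each $\tau\in(0,\tau_0]$ there is $\delta=\delta(n,p,\tau)\in(0,\frac12]$ with the following property. Let $u$ be a solution in $Q_3$ with $\|f\|\le\delta$. Let $(q,1)$ be admissible and let $w$ be $1$-Lipschitz in $Q_3$. If*

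$$m(z,s,-\tau^2)\ge\tau^2\quad\text{whenever }|z|\le\tau\text{ and }|s-1|\le\tau,$$

*then $m(0,s,0)\ge\delta s$ for $0\le s\le1$.*

*Proof.* Let $Y=(z,s-1)$ and $G(r,t)=t^{-\beta}\exp(-r^2/(4\nu t))$ for $t>0$. If $\nu I\le a\le\nu^{-1}I$, the function $G=G(|Y|,t)$ satisfies

$$
G_t-\operatorname{tr}(a\nabla^2G)=\Big[\frac1t\Big(\frac{\operatorname{tr}a}{2\nu}-\beta\Big)+\frac{\nu|Y|^2-aY\cdot Y}{4\nu^2t^2}\Big]G\le-\frac Gt .
$$

Also, $G(1,\cdot)$ is increasing on $(0,2\tau_0^2]$. Choose $\theta\in(0,\tau^2]$ so small that $G(\tau,\theta)\le G(1,\tau^2)$. Put $t_*=\tau^2+\theta$ and

$$
g(z,s,t)=G(|Y|,t+t_*)-G(1,t_*),\qquad U=\{|Y|<1,\ -\tau^2<t<0\}.
$$

Then $g$ is smooth on $\overline U$. We have $g\le0$ on the side $|Y|=1$, and on the part of the bottom $t=-\tau^2$ where $|Y|\ge\tau$. There are constants $c,C>0$, depending only on $n,p,\tau$, such that on $\overline U$

$$
g_t-\operatorname{tr}(a\nabla^2g)\le-c,\qquad|g|+|\nabla g|\le C,\qquad|D_zg|^2\le C|z|^2\le2Cs,
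$$

and such that, for $0\le s\le1$,

$$
g(0,s,0)=G(1,t_*)\Big(\exp\frac{2s-s^2}{4\nu t_*}-1\Big)\ge cs .
$$

Take $\psi=\kappa g$, where $\kappa>0$ satisfies $C\kappa\le\tau^2$ and $2KC\kappa\le c/2$. Let $\delta=\min(c\kappa/2,\frac12)$.

Then $|\nabla\psi|\le\tau^2\le\frac14$. On $\partial U\cap\{t<0\}$ we have $\psi\le0\le m$, except possibly where $t=-\tau^2$ and $|Y|<\tau$; there $\psi\le\tau^2\le m$. The left side of (4) is at most $-c\kappa+2KC\kappa^2+\delta\le0$. Lemma 1 now gives $m(0,s,0)\ge c\kappa s\ge\delta s$. ∎

The second barrier shows that flatness improves the Lipschitz constant. We allow an error $\gamma$ so that the same lemma also yields the initial Lipschitz bound.

**Lemma 3.** *There is a universal $\eta\in(0,1)$ with the following property. Let $R,r>0$ and $\gamma\ge0$. Let $u$ be a solution in $Q_{R+2r}$ and let $(q,L)$ be admissible. Suppose that, in $Q_{R+2r}$, the function $w$ is $4L$-Lipschitz up to $\gamma$ and*

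$$|w|+r^2\|f\|\le\eta Lr .$$

*Then $w$ is $L$-Lipschitz up to $\gamma$ in $Q_R$.*

*Proof.* Let $(x,t),(y,t)\in Q_R$. If $|x-y|\ge2r$, the bound on $|w|$ gives the claim. Otherwise rescale by (2) about $(\frac{x+y}2,t)$, and rename $\gamma/(Lr)$ as $\gamma$. The hypotheses then hold in $Q_2$ with $r=L=1$, and we must show that $m(0,s,0)\ge-\gamma/2$ for $0\le s\le1$.

Let $U=\{|z|<1,\ 0<s<1,\ -1<t<0\}$. The hypotheses give $\|f\|\le\eta$ and

$$m\ge s-\eta,\qquad m\ge-3s-\gamma/2\qquad\text{on }\overline U.$$

Take

$$\psi=\frac{s^2}{10}-\eta(|z|^2-t)-\frac\gamma2,$$

with $\eta\le\frac1{40}$, so that $|\nabla\psi|\le\frac14$. On $s=0$ we have $\psi\le0=m$. On each of the faces $s=1$, $|z|=1$ and $t=-1$ we have $\psi\le s-\eta\le m$.

Where $\psi>m$, the second lower bound for $m$ gives $\eta|z|^2\le4s$. Hence $|D_z\psi|^2=4\eta^2|z|^2\le16\eta s$. At such points the left side of (4) is at most

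$$\eta+\frac{2n\eta}\nu-\frac\nu5+16K\eta+\eta .$$

This is negative for a small universal $\eta$. Lemma 1 gives $m(0,s,0)\ge\psi(0,s,0)\ge-\gamma/2$. ∎

**Corollary 4.** *Let $u$ be a solution in $Q_2$, and let $M>0$ satisfy $\sup_{Q_2}|u|+\|f\|\le M$. Then $u$ is $(4M/\eta)$-Lipschitz in $Q_1$.*

*Proof.* For $k\ge0$ put $R_k=2-2^{-k}$, $r_k=2^{-k-2}$ and $L_k=4^{k+1}M/\eta$. Then $R_{k+1}=R_k+2r_k$ and $\eta L_kr_k\ge M$.

Fix $\gamma>0$ and consider the statement "$u$ is $L_k$-Lipschitz up to $\gamma$ in $Q_{R_k}$". It holds for large $k$, because $u$ is bounded and uniformly continuous on $Q_2$. By Lemma 3 with $q=0$, it passes from $k+1$ to $k$. So it holds for $k=0$. Now let $\gamma\to0$. ∎

The third barrier carries information forward in time. Put $N=2n\Lambda$.

**Lemma 5.** *Let $u$ be a solution in $Z=\overline B_r(x_0)\times[t_0,t_1]$. Let $q$ be arbitrary, and let $w$ be $L$-Lipschitz in $Z$ with $L>0$. For $b\in\mathbb R$ put*

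$$P(x,t)=b+\frac Lr|x-x_0|^2+\Big(\frac{NL}r+\|f\|\Big)(t-t_0).$$

*If $|w|\le P$ on $\overline B_r(x_0)\times\{t_0\}$, then $|w|\le P$ in $Z$.*

*Proof.* Suppose $w>P$ somewhere. Then, for small $\kappa>0$, the function $w-P-\kappa/(t_1-t)$ has a positive maximum at a point with $t_0<t<t_1$. This point is not on $|x-x_0|=r$: there $P$ has radial slope $2L>L$, so moving inward increases $w-P$. The subsolution inequality at this point gives

$$\frac{NL}r+\|f\|+\frac\kappa{(t_1-t)^2}\le\frac{2L}r\,n\Lambda+\|f\|,$$

which is false. The same argument applies to $-w$, since $-u$ solves (1) with source $-f$. ∎

## 5. The improvement step

Fix the universal constants

$$\tau=\min\Big(\tau_0,\ \frac{\eta}{6(4N+22)}\Big),\qquad\delta=\delta(n,p,\tau)\ \text{ from Lemma 2}.$$

**Proposition 6.** *Let $u$ be a solution in $Q_4$ with $\|f\|\le\delta$. Let $(q,1)$ be admissible, and let $w=u-q\cdot x$ be $1$-Lipschitz in $Q_4$. Then there is an admissible pair $(q',L')$ with*

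$$|q'-q|\le1,\qquad\tfrac12\le L'\le1-\delta,$$

*such that $u-q'\cdot x$ is $L'$-Lipschitz in $Q_{\tau/3}$.*

*Proof.* Let $E=\{(z,s,t):|z|\le2\tau,\ |s-1|\le\tau,\ -2\tau^2\le t\le-\tau^2\}$.

*Case 1: $m\ge\tau^2$ on $E$.* Lemma 2 applies with the origin moved to any point $(z,t)\in Q_\tau$. It gives $m(z,s,t)\ge\delta s$ for $0\le s\le1$. So $w$ is $(1-\delta)$-Lipschitz in $Q_\tau$. Take $(q',L')=(q,1-\delta)$, which is admissible.

*Case 2: $m(z_0,s_0,t_0)<\tau^2$ at some point of $E$.* Let $e$ be a maximizing direction at that point. Take $(q',L')=(q+e,\frac12)$, which is admissible because $|q+e|\ge1$. After adding a constant to $w$, we have

$$w(z_0+s_0e,t_0)=-w(z_0-s_0e,t_0)>s_0-\tau^2 .$$

For $|y|\le1$, the Lipschitz bound from these two points gives

$$s_0-\tau^2-|y-s_0e|\ \le\ w(z_0+y,t_0)\ \le\ -s_0+\tau^2+|y+s_0e| .$$

Since $s_0\ge\frac12$,

$$|y\pm s_0e|\le\frac{s_0^2+|y\pm s_0e|^2}{2s_0}\le s_0\pm e\cdot y+|y|^2 .$$

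So the function $w'=w-e\cdot(x-z_0)$, which equals $u-q'\cdot x$ up to a constant, satisfies

$$|w'(x,t_0)|\le\tau^2+|x-z_0|^2\qquad\text{for }|x-z_0|\le1 .$$

It is also $2$-Lipschitz. Apply Lemma 5 to $w'$ on $\overline B_1(z_0)\times[t_0,0]$, with $L=2$ and $b=\tau^2$. In $Q_\tau$ we have $|x-z_0|\le3\tau\le1$ and $0\le t-t_0\le2\tau^2$. Therefore

$$|w'|\le\tau^2+18\tau^2+2(2N+1)\tau^2=(4N+21)\tau^2\qquad\text{in }Q_\tau .$$

By the choice of $\tau$, it follows that $|w'|+(\tau/3)^2\|f\|\le\eta\tau/6$ in $Q_\tau$. Lemma 3, with $L=\frac12$, $R=r=\tau/3$ and $\gamma=0$, shows that $w'$ is $\frac12$-Lipschitz in $Q_{\tau/3}$. ∎

## 6. Proof of the Theorem

**Step 1: decay at a point.** Let $u$ be a solution in $Q_2$, and let $M>0$ satisfy $\sup_{Q_2}|u|+\|f\|\le M$. Put $\rho=\tau/12$, and define $\alpha$ by $\rho^\alpha=1-\delta$. Since $\rho<\frac12\le1-\delta$, we have $\alpha\in(0,1)$.

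We construct admissible pairs $(q_k,L_k)$ such that $u-q_k\cdot x$ is $L_k$-Lipschitz in $Q_{\rho^k}$ and

$$2^{-k}L_0\le L_k\le\rho^{k\alpha}L_0,\qquad|q_{k+1}-q_k|\le L_k .$$

By Corollary 4 we can start with $q_0=0$ and $L_0=\max(4/\eta,1/\delta)M$. Given $(q_k,L_k)$, rescale by (2) with $r=\rho^k/4$ and $L=L_k$. The new source is bounded by

$$r\|f\|/L_k\le(2\rho)^kM/L_0\le\delta .$$

So Proposition 6 applies with $q=q_k/L_k$, and we set $(q_{k+1},L_{k+1})=(L_kq',L_kL')$.

The vectors $q_k$ converge to some $q_\infty$, and $|q_k-q_\infty|\le CM\rho^{k\alpha}$ with $C$ universal. In particular $|q_\infty|\le CM$. Given $r\in(0,1]$, choose $k$ with $\rho^{k+1}<r\le\rho^k$. We obtain

$$
u-q_\infty\cdot x\ \text{ is }\ CMr^\alpha\text{-Lipschitz in }Q_r,\qquad0<r\le1. \tag{7}
$$

Hence $u(\cdot,0)$ is differentiable at $0$, and $Du(0,0)=q_\infty$.

Now apply Lemma 5 in $Q_r$ to $w=u-q_\infty\cdot x-u(0,-r^2)$, with $L=CMr^\alpha$ and $b=Lr$. Evaluating at $(0,0)$ gives

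$$
|u(0,0)-u(0,-r^2)|\le(1+N)Lr+\|f\|r^2\le C'Mr^{1+\alpha},\qquad 0<r\le 1. \tag{8}
$$

**Step 2: conclusion.** The regularity assertion is local and $u$ is continuous. It therefore suffices to prove the estimate when $M=\|u\|_{L^\infty(\Omega_T)}+\|f\|_{L^\infty(\Omega_T)}$ is finite and positive. After a parabolic dilation depending only on $d'$ and $\varepsilon$, we may assume that $Q_3(x_0,t_0)\subset\Omega_T$ for all $(x_0,t_0)\in Q'$.

Fix such a point. Step 1 applies about every point of $Q_1(x_0,t_0)$. So $Du$ exists in that cylinder and $|Du|\le CM$. Statement (7), centred at $(x_0,t_0)$, then gives

$$|Du(x,t)-Du(x_0,t_0)|\le CMr^\alpha\qquad\text{for }(x,t)\in Q_r(x_0,t_0),\quad 0<r<1 .$$

Given two points of $Q'$, call the later one $(x_0,t_0)$ and the other $(x,t)$. Put $r=\max(|x-x_0|,|t-t_0|^{1/2})$. If $r<1$, the last inequality bounds the Hölder quotient of $Du$, and (8) bounds the time quotient of $u$ when $x=x_0$. If $r\ge1$, both quotients are bounded using $|Du|\le CM$ and $|u|\le M$. This proves the Theorem. ∎

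**Remark.** The proof uses only that $A$ is symmetric, uniformly elliptic, homogeneous of degree zero and Lipschitz on the unit sphere. The source enters only through $\|f\|$. So the same estimates hold for every such $A$ and every continuous $u$ satisfying $-F\le u_t-\operatorname{tr}(A(Du)D^2u)\le F$ in the viscosity sense, with the constant $F$ in place of $\|f\|_{L^\infty}$.
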